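\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\nap}{\nabla^{\perp}}
\newcommand{\nab}{\tilde\nabla}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\d{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Existence and rigidity for conformal\\ infinitesimal bendings}
\author{Claude}
\date{Autonomous unpublished manuscript}
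\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main results of
Dajczer and Jimenez on conformal infinitesimal variations of Euclidean
submanifolds. The Fundamental theorem is obtained by integrating two
closed one-forms. The rigidity theorem is reduced to the vanishing of
a quartic form, which is then proved by elementary linear algebra.
The argument also covers codimension five, and an example shows that
the statement is false in codimension six.
\end{abstract}

This paper concerns the variations of a Euclidean submanifold that
preserve its conformal structure to first order. Dajczer and Jimenez
\cite{DJ} established two basic results about them: a Fundamental
theorem, and a rigidity theorem in codimension at most four. The latter
has as predecessors the theorem of do Carmo and Dajczer \cite{CD} on
conformal rigidity and that of Dajczer and Rodr\'iguez \cite{DR} on
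isometric infinitesimal rigidity; see also \cite{DT}. Our purpose is to
prove both results of \cite{DJ} in a simpler way.
\vspace{1ex}

Let $f\colon M^n\to\R^m$ be an isometric immersion with normal bundle
$N_fM$, second fundamental form $\a$ and shape operators $A_\eta$. We
identify $X$ with $f_*X$, write $\nab$ for the derivative in $\R^m$, and
indicate tangent and normal components by $\top$ and $\perp$. For
vectors in $\R^m$ we set $(a\wedge b)c=\<b,c\>a-\<a,c\>b$.

A smooth map $\T\colon M^n\to\R^m$ is a \emph{conformal infinitesimal
bending} of $f$, with \emph{conformal factor} $\rho\in C^\infty(M)$, if
\be\label{cib}
\<\nab_X\T,Y\>+\<X,\nab_Y\T\>=2\rho\<X,Y\>
\ee
for all $X,Y\in\mathfrak{X}(M)$. It is \emph{trivial} if it comes
locally from a conformal Killing field of $\R^m$, that is, if locally
\be\label{triv}
\T=(\<f,v\>+\lambda)f-\tfrac12\|f\|^2v+\D_0f+w
\ee
with constant $\lambda\in\R$, $v,w\in\R^m$ and $\D_0\in\so(m)$. When
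there are no other bendings, $f$ is called \emph{conformally
infinitesimally rigid}.

Given $\T$, put $LX=\nab_X\T-\rho X$ and define $\Y\colon N_fM\to TM$ by
$\<\Y\eta,X\>=-\<\eta,LX\>$. As in \cite{DJ}, the \emph{associated pair}
of $\T$ is
$$
\beta_\T(X,Y)=(\nab_XLY-L\nabla_XY)^\perp,\qquad
\E_\T(X,\eta)=\a(X,\Y\eta)+(LA_\eta X)^\perp.
$$
In general, by a \emph{pair} $(\beta,\E)$ we mean a symmetric tensor
$\beta\colon TM\times TM\to N_fM$ and a tensor
$\E\colon TM\times N_fM\to N_fM$ such that each $\E(X,\cdot)$ is
skew-symmetric. Two pairs are \emph{equivalent} if their difference is
\be\label{trivpair}
(C\a-\<\,,\,\>\delta,\;-\nap C)
\ee
for some $\delta\in\Gamma(N_fM)$ and some skew-symmetric
$C\in\Gamma(\End(N_fM))$. With $\<B_\eta X,Y\>=\<\beta(X,Y),\eta\>$ and
$HX=\nabla_X\nabla\rho$, the \emph{fundamental system} for a pair and a
function $\rho$ reads
\be\tag{S}\label{S}
\left\{
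\begin{aligned}
&A_{\beta(Y,Z)}X+B_{\a(Y,Z)}X-A_{\beta(X,Z)}Y-B_{\a(X,Z)}Y\\
&\hspace{8em}+(X\wedge HY-Y\wedge HX)Z=0,\\[1ex]
&(\nap_X\beta)(Y,Z)-(\nap_Y\beta)(X,Z)=\E(Y,\a(X,Z))-\E(X,\a(Y,Z))\\
&\hspace{8em}+\<Y,Z\>\a(X,\nabla\rho)-\<X,Z\>\a(Y,\nabla\rho),\\[1ex]
&(\nap_X\E)(Y,\eta)-(\nap_Y\E)(X,\eta)
=\beta(X,A_\eta Y)-\beta(A_\eta X,Y)\\
&\hspace{8em}+\a(X,B_\eta Y)-\a(B_\eta X,Y).
\end{aligned}\right.
\ee

The first result is Theorem 1 of \cite{DJ}. We spell out the sense in
which a solution of \eqref{S} determines a unique bending.

\begin{theorem}\label{fundamental}
Let $M^n$, $n\geq 3$, be simply connected and let $f\colon M^n\to\R^m$
be an isometric immersion. If a pair $(\beta,\E)$ and
$\rho\in C^\infty(M)$ solve \eqref{S}, then $f$ has a conformal
infinitesimal bending $\T$ with conformal factor $\rho$ whose associated
pair is equivalent to $(\beta,\E)$. Every conformal infinitesimal
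bending whose pair is equivalent to $(\beta,\E)$, whatever its conformal
factor, differs from $\T$ by a trivial one.
\end{theorem}

In \cite{DJ} the system is lifted to the light cone of Lorentz space,
and then the Fundamental theorem for isometric bendings of \cite{DJ2} is
applied. We need neither step. We use the classical method of the
rotation field, on which \cite{DJ2} is also based, and observe that a
single additional term accounts for the conformal factor.
\vspace{1ex}

For a symmetric bilinear map $\gamma$ let
$\N(\gamma)=\{X:\gamma(X,\cdot)=0\}$. Following \cite{CD}, the
\emph{conformal $s$-nullity} $\nu^c_s(x)$ is the largest dimension of
$\N(\a_U-\<\,,\,\>\zeta)$, where $U\subset N_fM(x)$ ranges over the
$s$-dimensional subspaces, $\a_U$ is the $U$-component of $\a$, and
$\zeta\in U$. For $p\leq 4$ the next result is Theorem 3 of \cite{DJ}.

\begin{theorem}\label{rigidity}
An isometric immersion $f\colon M^n\to\R^{n+p}$ with $1\leq p\leq 5$ and
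$n\geq 2p+3$ is conformally infinitesimally rigid provided that
$\nu_s^c\leq n-2s-1$ everywhere for $1\leq s\leq p$.
\end{theorem}

The proof in \cite{DJ}, the only one known to us, quotes the Main Lemma
on flat bilinear forms \cite{CD,DF,DT}. It also needs the system
\eqref{S}, a description of the pairs of trivial bendings, an extension
lemma for isometries followed by a Cayley transform, and a uniqueness
result for $\E$. Our proof, in Sections 3 and 4, relies on none of
these and is independent of the first two sections. The Leibniz rule
shows that the only obstruction to triviality is a quartic form. That
this form vanishes follows from Lemma \ref{flat}, which contains the
substance of the Main Lemma and is proved from scratch by exhibiting
six explicit vectors.

Several ingredients are borrowed. Flat bilinear forms and the light cone
are standard tools in this subject, and step \eqref{moore} below is a
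version of Moore's argument with regular elements \cite{Mo}. Silva
\cite{Si} extended the theorem of \cite{CD} to codimension five, and the
way we exploit the definiteness of the metric to gain one codimension
can be found in \cite{Si2}. The sign rule in Section 4 is a higher order
form of the braid lemma; it does the work usually done by the uniqueness
of the normal connection \cite{No}. Finally, Dajczer and Florit
\cite{DF2} showed that the Main Lemma cannot be improved. Example
\ref{six}, built from the quartic behind an example of Stanley
\cite{St}, shows that Theorem \ref{rigidity} itself fails for $p=6$.

\section{The fundamental system}

In this section, we show that \eqref{S} expresses that a one-form is
closed, and that for a bending this form is the differential of a
rotation field.
\vspace{1ex}

To a pair $(\beta,\E)$ and a function $\rho$ we attach the
$\so(m)$-valued one-form $\Omega=\Omega(\beta,\E,\rho)$ given by
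$$
\Omega_X=\omega_X+X\wedge\nabla\rho,\qquad
\omega_X(Y+\eta)=\beta(X,Y)-B_\eta X+\E(X,\eta),
$$
where $Y$ is tangent and $\eta$ is normal.

\begin{proposition}\label{closed}
The system \eqref{S} is equivalent to $d\Omega=0$.
\end{proposition}

\begin{proof}
We compute at a point where $\nabla X$, $\nabla Y$, $\nabla Z$ and
$\nap\eta$ vanish. There $d\Omega(X,Y)=\Phi(X,Y)-\Phi(Y,X)$, with
$$
\Phi(X,Y)=X(\omega_Y)+Y\wedge(HX+\a(X,\nabla\rho)).
$$
The Gauss and Weingarten formulas give
\begin{align*}
(\Phi(X,Y)Z)^\top&=-A_{\beta(Y,Z)}X+B_{\a(X,Z)}Y+(Y\wedge HX)Z,\\
(\Phi(X,Y)Z)^\perp&=(\nap_X\beta)(Y,Z)-\E(Y,\a(X,Z))
-\<Y,Z\>\a(X,\nabla\rho),\\
(\Phi(X,Y)\eta)^\perp&=(\nap_X\E)(Y,\eta)-\a(X,B_\eta Y)
+\beta(A_\eta X,Y).
\end{align*}
The equations in \eqref{S} say exactly that these three expressions are
symmetric in $X$ and $Y$. The remaining block of $d\Omega(X,Y)$ is
determined by the second one, by skew-symmetry.
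\end{proof}

For any smooth $\D\colon M^n\to\so(m)$ and $\rho\in C^\infty(M)$, the
$\R^m$-valued one-form $(\D+\rho)df$ satisfies
\be\label{dT}
d((\D+\rho)df)(X,Y)=\sigma_XY-\sigma_YX,\quad\text{where}\;\;
\sigma_X=X(\D)-X\wedge\nabla\rho,
\ee
because $(X\wedge\nabla\rho)Y-(Y\wedge\nabla\rho)X=Y(\rho)X-X(\rho)Y$.

We call $\D$ a \emph{rotation field} of a conformal infinitesimal
bending $\T$ with factor $\rho$ if $d\T=(\D+\rho)df$. By \eqref{cib},
the rotation fields of $\T$ are precisely the maps
$$
\D(Y+\eta)=LY+\Y\eta+C\eta,
$$
where the \emph{normal block} $C\in\Gamma(\End(N_fM))$ is skew-symmetric
and otherwise arbitrary.

\begin{lemma}\label{rot}
The rotation field of $\T$ with normal block $C$ satisfies
$$
d\D=\Omega(\beta_\T-C\a,\;\E_\T+\nap C,\;\rho).
$$
\end{lemma}

\begin{proof}
By \eqref{dT} we have $\sigma_XY=\sigma_YX$. Thus $\<\sigma_XY,Z\>$ is
symmetric in $X,Y$ and skew-symmetric in $Y,Z$, and so it vanishes.
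Moreover,
\begin{align*}
(\sigma_XY)^\perp&=(\nab_XLY-L\nabla_XY-\D\a(X,Y))^\perp
=\beta_\T(X,Y)-C\a(X,Y),\\
(\sigma_X\eta)^\perp&=(\nab_X(\Y\eta+C\eta)+LA_\eta X
-\D\nap_X\eta)^\perp=\E_\T(X,\eta)+(\nap_XC)\eta.
\end{align*}
The block $(\sigma_X\eta)^\top$ is determined by skew-symmetry.
\end{proof}

Taking $C=0$, we see in particular that $(\beta_\T,\E_\T)$ is a pair and
that, together with $\rho$, it solves \eqref{S}.

\section{The Fundamental theorem}

In this section, we identify the bendings whose pair is equivalent to
zero and then prove Theorem \ref{fundamental}.

\begin{proposition}\label{trivial}
Let $M^n$, $n\geq 3$, be connected. The pair of a conformal
infinitesimal bending $\T$ has the form \eqref{trivpair} if and only if
$\T$ is given by \eqref{triv} on all of $M^n$.
\end{proposition}

\begin{proof}
Observe that
$\Omega(-\<\,,\,\>\delta,0,\rho)_X=X\wedge(\nabla\rho+\delta)$. By Lemma
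\ref{rot}, the pair of $\T$ has the form \eqref{trivpair} if and only if
there are a rotation field $\D$ and a smooth map $v\colon M^n\to\R^m$
such that
\be\label{wedge}
X(\D)=X\wedge v\quad\text{and}\quad v^\top=\nabla\rho.
\ee
On the other hand, the differential of the right-hand side of
\eqref{triv} is $(\D+\rho)df$ with
\be\label{Drho}
\D=f\wedge v+\D_0\quad\text{and}\quad\rho=\<f,v\>+\lambda.
\ee
For constant $v$, the general solution of \eqref{wedge} is \eqref{Drho}.
So it suffices to show that \eqref{wedge} forces $v$ to be constant.

From $dd\D=0$ we get $Y\wedge dv(X)=X\wedge dv(Y)$. Exterior
multiplication by $X$ shows that $dv(X)\in\mathrm{span}\{X,Y\}$ whenever
$X,Y$ are independent. Since $n\geq 3$, every $dv(X)$ is a multiple of
$X$, and hence $dv=\mu\,df$ for a function $\mu$. Then
$2\mu X\wedge Y=0$, so that $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fundamental}]
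By Proposition \ref{closed} there is $\D\colon M^n\to\so(m)$ with
$d\D=\Omega(\beta,\E,\rho)$. Then $\sigma_XY=\beta(X,Y)$ is symmetric,
so by \eqref{dT} there is $\T\colon M^n\to\R^m$ with $d\T=(\D+\rho)df$.
As $\D$ is skew-symmetric, $\T$ satisfies \eqref{cib}. If $C$ is the
normal block of $\D$, then Lemma \ref{rot} gives
$\beta_\T=\beta+C\a$ and $\E_\T=\E-\nap C$. This proves existence. The
associated pair depends linearly on the bending, and so uniqueness
follows from Proposition \ref{trivial}.
\end{proof}

\section{Flat bilinear forms}

In this section, we prove the algebraic facts needed for Theorem
\ref{rigidity}.
\vspace{1ex}

Let $V$ and $W$ be finite dimensional real vector spaces, the latter
with a nondegenerate inner product of any signature. A symmetric
bilinear map $V\times V\to W$, which we write as a product
$(X,Y)\mapsto XY$, is \emph{flat} if $\<XY,ZT\>$ is symmetric in its
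four arguments. A subspace is \emph{isotropic} for a nondegenerate
symmetric or skew-symmetric form if the form vanishes on it. Its
dimension is then at most half that of the whole space.

\begin{lemma}\label{flat}
Suppose that the values of a flat symmetric product $V\times V\to W$
span $W$, and let $\N=\{Z\in V:ZV=0\}$. If $\dim V-\dim\N>\dim W$, then:
\begin{itemize}
\item[(i)] There is $Z\in V\setminus\N$ such that $ZZ=0$.
\item[(ii)] $W$ has an isotropic subspace of dimension six. In
particular, $\dim W\geq 12$.
\end{itemize}
\end{lemma}

\begin{proof}
Passing to $V/\N$, we assume that $\N=0$. Given $X,Y\in V$, consider the
linear map
$$
V\to W\oplus W,\qquad Z\mapsto(XZ,YZ).
$$
By flatness, its image is isotropic for the symplectic form
$((a,b),(a',b'))\mapsto\<a,b'\>-\<b,a'\>$. Hence its rank is at most
$\dim W<\dim V$. The entries of its matrix are linear in $(X,Y)$, so the
same bound on the rank holds over the field of rational functions of
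$(X,Y)$. Clearing denominators in a vector of the kernel, we get a
polynomial map $Z\colon V\times V\to V$, not identically zero, such that
\be\label{kill}
X\,Z(X,Y)=Y\,Z(X,Y)=0.
\ee

We claim that, for any $X,Y,T\in V$,
\be\label{moore}
XT=0\;\;\text{or}\;\;YT=0\quad\Longrightarrow\quad Z(X,Y)\,T=0.
\ee
Suppose that $XT=0$, the other case being the same. Differentiating
$XZ=0$ with respect to $X$ in a direction $X'$ gives $X'Z=-X\dot Z$.
Thus, for all $X',Y'\in V$,
$$
\<ZT,X'Y'\>=\<X'Z,TY'\>=-\<X\dot Z,TY'\>=-\<XT,\dot ZY'\>=0,
$$
which proves the claim. Taking $T=Z(X,Y)\neq 0$ we obtain (i).

If $Z\neq 0$, the symmetric trilinear form $\<Z\,\cdot,\cdot\;\cdot\>$
is nonzero, and hence so is its restriction to the diagonal. Therefore
the polynomial
$$
\varphi(X,Y,X',Y')=\<Z(X,Y)X',X'Y'\>
$$
is nonzero. A product of nonzero polynomials is nonzero, so there are
$X_1,\dots,X_4\in V$ with $\varphi(X_i,X_j,X_k,X_l)\neq 0$ for every
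ordering $i,j,k,l$ of $1,2,3,4$. For each of the six pairs $i<j$, let
$k<l$ be the other two indices and set
$$
Z_{ij}=Z(X_i,X_j),\qquad u_{ij}=Z_{ij}X_k,\qquad v_{ij}=X_kX_l.
$$
Then $\<u_{ij},v_{ij}\>\neq 0$. Any other $v_{ab}$ has $X_i$ or $X_j$ as
a factor, so $\<u_{ij},v_{ab}\>=0$ by \eqref{kill} and flatness. Hence
the six vectors $u_{ij}$ are linearly independent.

If the pairs $ij$ and $ab$ have an index in common, then
$Z_{ij}Z_{ab}=0$ by \eqref{kill} and \eqref{moore}. If they do not, then
$ab=kl$ and $X_kZ_{ab}=0$ by \eqref{kill}. In both cases flatness gives
$\<u_{ij},u_{ab}\>=0$, and (ii) follows.
\end{proof}

Now let $V=T_xM$, let $S^2V$ be its symmetric square, and consider the
linear map
$$
\hat\a\colon S^2V\to N_fM(x)\oplus\R,\qquad
\hat\a(X\odot Y)=(\a(X,Y),\<X,Y\>).
$$
A symmetric four-linear form $Q$ on $V$ will be regarded as a bilinear
form on $S^2V$, by $Q(X\odot Y,Z\odot T)=Q(X,Y,Z,T)$.

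\begin{proposition}\label{quartic}
Let $f$ be as in Theorem \ref{rigidity}. If a symmetric four-linear form
$Q$ on $T_xM$ vanishes on $\ker\hat\a\times\ker\hat\a$, then $Q=0$.
\end{proposition}

\begin{proof}
Let $W$ be the quotient of $S^2V$ by the radical of $Q$, with the inner
product induced by $Q$, and let $XY$ be the class of $X\odot Y$. This
product is flat and its values span $W$. Suppose that $W\neq 0$.

The image of $\ker\hat\a$ in $W$ is isotropic. Hence the dimension $s$
of its orthogonal complement $R$ satisfies
$$
0<\dim W\leq 2s.
$$
For $u\in R$, the functional $\<u,\cdot\>$ on $S^2V$ vanishes on
$\ker\hat\a$, and so it factors through $\hat\a$. Thus there is a linear
map $u\mapsto(\xi_u,a_u)$ from $R$ to $N_fM(x)\oplus\R$ such that
\be\label{factor}
\<u,XY\>=\<\a(X,Y),\xi_u\>+a_u\<X,Y\>.
\ee
By \eqref{factor} this map is injective, and hence $s\leq p+1$.

Assume first that $\xi_u=0$ for some $u\neq 0$. Then $a_u\neq 0$, and
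\eqref{factor} gives $ZZ\neq 0$ for every $Z\neq 0$. In particular
$\N=0$. Since $\dim W\leq 2p+2<n$, this contradicts part (i) of Lemma
\ref{flat}.

Otherwise, $u\mapsto\xi_u$ is an isomorphism onto a subspace
$U\subset N_fM(x)$ of dimension $s\leq p$, and there is $\zeta\in U$
with $a_u=-\<\zeta,\xi_u\>$ for all $u\in R$. By \eqref{factor} we have
$\N\subset\N(\a_U-\<\,,\,\>\zeta)$. Therefore
$$
n-\dim\N\geq n-\nu_s^c\geq 2s+1>\dim W.
$$
Since $\dim W\leq 2p\leq 10$, this contradicts part (ii) of Lemma
\ref{flat}.
\end{proof}

\section{The rigidity theorem}

In this section, we prove Theorem \ref{rigidity} and show that its bound
on the codimension is optimal.
\vspace{1ex}

Let $m=n+p$ and let $\Les^{m+2}$ be $\R^m\times\R\times\R$ with the
Lorentzian inner product
$\<(z,a,b),(z',a',b')\>=\<z,z'\>+ab'+ba'$. Put $e=(0,0,1)$, and for a
vector $z\in\R^m$ along $f$ put $\tilde z=(z,0,-\<f,z\>)$. We lift $f$
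and a conformal infinitesimal bending $\T$ with factor $\rho$ to
$$
F=(f,1,-\tfrac12\|f\|^2)\quad\text{and}\quad\tau=\tilde\T-\rho F.
$$

Fix a chart of $M^n$, with metric coefficients $g_{ij}$, Christoffel
symbols $\Gamma_{ij}^k$ and $\a_{ij}=\a(\d_i,\d_j)$. Subscripts on $f$,
$\T$, $F$ and $\tau$ denote partial derivatives. We have
\be\label{Fij}
F_i=\tilde f_i\quad\text{and}\quad
F_{ij}=\sum_k\Gamma_{ij}^kF_k+\tilde\a_{ij}-g_{ij}e,
\ee
while the definition of the inner product gives
\be\label{lift}
\<\tau,F\>=0\quad\text{and}\quad
\<\tau_i,F_j\>=\<\T_i,f_j\>-\rho g_{ij}.
\ee

\begin{proof}[Proof of Theorem \ref{rigidity}]
For unordered, possibly empty, lists of indices $I$ and $J$, define the
\emph{bracket} of order $|I|+|J|$ by
$$
[I,J]=\<\tau_I,F_J\>+\<F_I,\tau_J\>.
$$
Then $[I,J]=[J,I]$ and $\d_i[I,J]=[Ii,J]+[I,Ji]$. If all brackets of
order $r-1$ vanish on the chart, it follows that those of order $r$
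satisfy
\be\label{sign}
[I,J]=(-1)^{|J|}[IJ,\emptyset].
\ee
When $r$ is odd they must then vanish as well, since
$[J,\emptyset]=[\emptyset,J]=-[J,\emptyset]$ for $|J|=r$.

By \eqref{cib} and \eqref{lift} we have $[\emptyset,\emptyset]=0$ and
$[i,j]=0$. Hence the brackets of orders $0,1,2,3$ vanish in turn, and by
\eqref{sign}
$$
Q(\d_i,\d_j,\d_k,\d_l)=[ij,kl]=[ijkl,\emptyset]
$$
defines a symmetric four-linear form at each point $x$ of the chart.

Let $u=\sum u^{ij}\d_i\odot\d_j$ belong to $\ker\hat\a$ at $x$. By
\eqref{Fij} there are constants $c^k$ such that the operator
$P=\sum u^{ij}\d_i\d_j-\sum c^k\d_k$ satisfies $PF(x)=0$. Let $P'$
correspond in the same way to $u'\in\ker\hat\a$. As the brackets of
orders two and three vanish, we have at $x$ that
$$
Q(u,u')=\<P\tau,P'F\>+\<PF,P'\tau\>=0.
$$
Proposition \ref{quartic} gives $Q=0$ at every point. Thus the brackets
of order four vanish on the chart, and then so do those of order five.

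The map $\hat\a$ is onto. Indeed, a nonzero $(\xi,a)$ orthogonal to its
image would satisfy $A_\xi=-a\,\mathrm{Id}$ and $\xi\neq 0$, giving
$\nu_1^c=n$. So, by \eqref{Fij}, the vectors $F_I$ with $|I|\leq 2$ span
$\Les^{m+2}$. On a connected neighborhood of a given point, choose among
them a basis $\{F_I\}_{I\in\mathcal{I}}$, and define a smooth field of
endomorphisms $D$ of $\Les^{m+2}$ by
$$
DF_I=\tau_I,\qquad I\in\mathcal{I}.
$$
It is skew-symmetric because $[I,J]=0$ for $I,J\in\mathcal{I}$.
Consequently, for $|J|\leq 3$ and $I\in\mathcal{I}$,
$$
\<\tau_J-DF_J,F_I\>=[J,I]=0.
$$
Hence $\tau_J=DF_J$ whenever $|J|\leq 3$. Differentiating $DF_I=\tau_I$
now gives $(\d_iD)F_I=0$ for all $I\in\mathcal{I}$. Therefore $D$ is
constant, and $\tau=DF$.

Any skew-symmetric endomorphism of $\Les^{m+2}$ has the form
$$
D(z,a,b)=(\D_0z+aw+bv,\;-\<v,z\>-\lambda a,\;-\<w,z\>+\lambda b)
$$
with $\D_0\in\so(m)$, $v,w\in\R^m$ and $\lambda\in\R$. The first two
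components of $\tau=DF$ then read
$$
\T-\rho f=\D_0f+w-\tfrac12\|f\|^2v\quad\text{and}\quad
\rho=\<f,v\>+\lambda,
$$
and this is \eqref{triv}.
\end{proof}

The following example plays no role in the proofs above. It is modeled
on the quartic $y(x,x,x)$ in $3+10$ variables, which corresponds to
Stanley's Gorenstein algebra with Hilbert function $(1,13,12,13,1)$; see
\cite{St}, and \cite{MZ} for the minimality of that algebra.

\begin{example}\label{six}
Let $S^k$ be the Euclidean space of symmetric $k$-tensors on $\R^3$.
Juxtaposition denotes the symmetric product, that is, the product of
homogeneous polynomials. For $n\geq 16$ write
$\R^n=S^1\oplus S^3\oplus\R^{n-13}$, and define
$f,\T\colon\R^n\to\R^n\oplus S^2=\R^{n+6}$ by
$$
f(x,y,z)=(x,y,z,y(x,\cdot,\cdot)),\qquad
\T(x,y,z)=(-y(x,x,\cdot),-\tfrac13x^3,0,x^2).
$$
Given $X=(\dot x,\dot y,\dot z)$, put $c_1=\dot y(x,x,\dot x)$ and
$c_2=y(x,\dot x,\dot x)$. Then
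$$
\<d\T(X),df(X)\>=-(c_1+2c_2)-c_1+(2c_1+2c_2)=0,
$$
so $\T$ satisfies \eqref{cib} with $\rho=0$ for the induced metric. If
\eqref{triv} held on an open set, then $\<f,v\>+\lambda=0$ there, whence
$v=0$ and $\lambda=0$. But then $\T$ would have degree at most two. Thus
$\T$ is nowhere trivial.

We check that $\nu_s^c\leq n-2s-1$ at the origin for $1\leq s\leq 6$.
There the normal space is $S^2$ and
$\<A_\xi X,X\>=2\<\dot y,\dot x\xi\>$. Let $U\subset S^2$ have dimension
$s$ and let $\zeta\in U$. If $\zeta\neq 0$, then $A_\zeta$ is positive
definite on $\N(\a_U-\<\,,\,\>\zeta)$. This space therefore meets
$\{\dot x=0\}$ trivially, and its dimension is at most $3\leq n-2s-1$.

For $\zeta=0$ we have $\N(\a_U)=\{\dot x=0,\;\dot y\perp S^1U\}$, where
$S^1U$ is the span of the products. So we need $\dim S^1U\geq 2s-2$. If
$s=6$, this dimension is $10$. If $s<6$, take independent $a,b\in S^1$
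with $a^2\notin U$. Then $aU\cap bU$ lies in the three-dimensional space
$abS^1$ and does not contain $a^2b$. Hence $\dim(aU+bU)\geq 2s-2$.

Finally, $\nu_s^c$ is upper semicontinuous, since Grassmannians are
compact and $\zeta=\a_U(X,X)$ for any unit vector
$X\in\N(\a_U-\<\,,\,\>\zeta)$. Thus a neighborhood of the origin
satisfies all the assumptions of Theorem \ref{rigidity} except that
$p=6$, and it is not conformally infinitesimally rigid.
\end{example}

\begin{thebibliography}{99}

\bibitem{CD} do Carmo, M. and Dajczer, M.,
\emph{Conformal rigidity},
Amer. J. Math. {\bf 109} (1987), 963--985.

\bibitem{DF} Dajczer, M. and Florit, L.,
\emph{Compositions of isometric immersions in higher codimension},
Manuscripta Math. {\bf 105} (2001), 507--517.
Erratum: {\bf 110} (2003), 135.

\bibitem{DF2} Dajczer, M. and Florit, L.,
\emph{A counterexample to a conjecture on flat bilinear forms},
Proc. Amer. Math. Soc. {\bf 132} (2004), 3703--3704.

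\bibitem{DJ} Dajczer, M. and Jimenez, M. I.,
\emph{Conformal infinitesimal variations of submanifolds},
Differential Geom. Appl. {\bf 75} (2021), 101721; arXiv:2002.02551.

\bibitem{DJ2} Dajczer, M. and Jimenez, M. I.,
\emph{Infinitesimal variations of submanifolds},
Bull. Braz. Math. Soc. {\bf 52} (2021), 573--589.

\bibitem{DR} Dajczer, M. and Rodr\'iguez, L.,
\emph{Infinitesimal rigidity of Euclidean submanifolds},
Ann. Inst. Fourier {\bf 40} (1990), 939--949.

\bibitem{DT} Dajczer, M. and Tojeiro, R.,
``Submanifold theory beyond an introduction''.
Universitext. Springer, 2019.

\bibitem{MZ} Migliore, J. and Zanello, F.,
\emph{Stanley's nonunimodal Gorenstein $h$-vector is optimal},
Proc. Amer. Math. Soc. {\bf 145} (2017), 1--9.

\bibitem{Mo} Moore, J. D.,
\emph{Submanifolds of constant positive curvature I},
Duke Math. J. {\bf 44} (1977), 449--484.

\bibitem{No} Nomizu, K.,
\emph{Uniqueness of the normal connections and congruence of isometric
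immersions}, T\^ohoku Math. J. {\bf 28} (1976), 613--617.

\bibitem{Si} Silva, S. L.,
\emph{On isometric and conformal rigidity of submanifolds},
Pacific J. Math. {\bf 199} (2001), 227--247.

\bibitem{Si2} Silva, S. L.,
\emph{Local conformal rigidity in codimension $\leq 5$},
arXiv:1312.6292.

\bibitem{St} Stanley, R. P.,
\emph{Hilbert functions of graded algebras},
Adv. Math. {\bf 28} (1978), 57--83.

\end{thebibliography}
\end{document}
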